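\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{{\sc Twisting Flows in} $(\overline{L}_n,g)${\sc -Spaces.}\\
{\bf Reconstruction from shear and expansion, and the number of rigid motions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The decomposition of the relative velocity into shear, rotation, and expansion is inverted in spaces with affine connections and metrics of dimension $n\ge3$. A flow with non-integrable orthogonal hyperplanes is shown to be determined by its shear and expansion, together with its velocity, rotation, and acceleration at one point. Such flows without shear and expansion depend locally on $n(n+1)/2-1$ parameters if an associated connection is projectively flat, and on at most $n(n-1)/2+1$ otherwise. For a Lorentzian metric without non-metricity and $n\ge4$, the second number drops to $n(n-1)/2$. All these bounds are attained. In particular, the rotating Born-rigid motions of a four-dimensional space-time, Killing or not, depend on nine parameters if the curvature is constant and on at most six if it is not.
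\end{abstract}

\tableofcontents

\section{Introduction}

Manoff \cite{Manoff} expressed the relative velocity in an $(\overline{L}_n,g)$-space through the shear $\sigma$, the rotation $\omega$, and the expansion $\theta$ of a flow. His conditions for the vanishing of these quantities still contain derivatives of the unknown velocity. They leave open which flows exist in a given space, and how many. Later work on kinematics with torsion and non-metricity \cite{ITP,Agashe} concerns the evolution equations along a given flow.

More is known about flows with $\sigma=0$ and $\theta=0$ in (pseudo) Riemannian spaces, the Born-rigid motions. By the theorem of Herglotz and Noether \cite{HN}, the rotating ones in Minkowski space are Killing flows. This extends to constant curvature and to conformally flat space-times \cite{WE,Hu}, but it fails in general. The integrability conditions were studied by Pirani and Williams \cite{PW}. Wahlquist and Estabrook \cite{WE} showed that rotating rigid motions in four-dimensional Einstein spaces contain no free functions, and Hu \cite{Hu} states the same for generic space-times.

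The underlying equation also defines the generalized, or relative, Killing vectors \cite{AHT,Kruglikov}. Kruglikov \cite{Kruglikov} bounds the space of solutions with a fixed cofactor. He also proves finite-dimensionality when two independent solutions share a cofactor, and notes that the system can be of infinite type otherwise. The flows considered here have an unknown cofactor, which need not be shared. They do not form a linear space, so bounds on the number of Killing vectors do not apply to them.

In Section 2 a twisting flow is reconstructed from its shear and expansion (Proposition \ref{rec}). In Section 3 the number $N$ of parameters of twisting flows with $\sigma=0$, $\theta=0$ is estimated by an algebraic invariant of the curvature. In Section 4 the following sharp bounds are obtained, where $W$ is the projective Weyl tensor of the connection (\ref{D}).
\begin{center}
\begin{tabular}{llcl}
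Space & Largest $N$ & $n=4$ & \\ \hline
$W\equiv0$ & $n(n+1)/2-1$ & 9 & Proposition \ref{flat}\\
$W\not\equiv0$ & $n(n-1)/2+1$ & 7 & Proposition \ref{gap}\\
$W\not\equiv0$, $\nabla g=0$, Lorentzian, $n\ge4$ & $n(n-1)/2$ & 6 & Proposition \ref{lor}
\end{tabular}
\end{center}
The last two lines are the main results. To my knowledge they are new also for (pseudo) Riemannian spaces. No field equations, symmetry, or analyticity are assumed in them.

{\it Remark.} Two ingredients are taken from the theory of symmetry gaps: Egorov's connection \cite{Egorov} as the extremal example, and the reduction of a curvature tensor to a highest weight vector, as in Kruglikov and The \cite{KT}.

\section{Relative velocity. Strain velocity, twist, and reconstruction of a flow}

\subsection{Strain velocity and the associated connection}

All objects are smooth, $\dim M=n\ge3$, and $U\subset M$ is open and connected. In an $(\overline{L}_n,g)$-space the contraction of basic covectors with basic vectors is an invertible matrix $f^i{}_j$. It enters the kinematics only through the form $g(\xi,\eta)=g_{kl}f^k{}_if^l{}_j\xi^i\eta^j$, so we absorb it in $g$. There remain a metric $g$ of any signature and an arbitrary connection $\nabla$, with torsion $T$ and non-metricity
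\[
(\nabla_\zeta g)(\xi,\eta)=\zeta[g(\xi,\eta)]-g(\nabla_\zeta\xi,\eta)-g(\xi,\nabla_\zeta\eta).
\]
A {\it flow} is a vector field $u$ with $e=g(u,u)=\pm1$. We put $K=g(u,\cdot)$, $H=\ker K$, $h_u=g-K\otimes K/e$, and $a=\nabla_uu$. The $H$-component of $a$ is $a_\perp$, and that of $\nabla_u\xi$ is the relative velocity $_{rel}v$. The main result of \cite{Manoff} reads
\begin{equation}
g({}_{rel}v)=h_u\Big(\frac{K(\xi)}e\,a-\Lie_\xi u\Big)+d(\xi),\qquad d=\sigma+\omega+\frac{\theta}{n-1}\,h_u. \label{M}
\end{equation}
Here $d$ is the deformation velocity, given for $\xi,\eta\in H$ by
\[
d(\eta,\xi)=g(\eta,\nabla_\xi u-T(\xi,u))=g(\eta,\nabla_u\xi-[u,\xi]).
\]
The quantities $u$, $d$, $a_\perp$ at a point are equivalent to the 1-jet of $u$ there. Indeed, $d$ and $a_\perp$ give the $H$-components of $\nabla u$, and the normalization fixes the rest.

\begin{definition}
The symmetric part $s=\sigma+\frac{\theta}{n-1}h_u$ of $d$ is called strain velocity. A flow is strain-free if $s=0$. It is twisting if $K\wedge\dd K\ne0$ at every point.
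\end{definition}

Let $\nabla^g$ be the Levi-Civita connection and $B(\zeta,\xi)=\nabla_\zeta\xi-\nabla^g_\zeta\xi$. Then
\begin{equation}
d(\eta,\xi)=(\nabla^g_\xi K)(\eta)+g(\eta,B(u,\xi)). \label{dB}
\end{equation}
Thus $2\omega(\eta,\xi)$ differs from $\dd K(\xi,\eta)$ by terms algebraic in $u$. For $\nabla=\nabla^g$, twisting means $\omega\ne0$. We define a torsion-free connection $D$ by
\begin{equation}
g(D_\xi\eta,\zeta)=g(\nabla^g_\xi\eta,\zeta)+\tfrac12(\nabla_\zeta g)(\xi,\eta). \label{D}
\end{equation}
It is the torsion-free part of the conjugate, in Norden's sense, of the transpose of $\nabla$.

\begin{proposition}\label{assoc}
Every flow satisfies $s(\xi,\xi)=(D_\xi K)(\xi)$ for $\xi\in H$. For a given metric $g$, every torsion-free connection $D$ arises from some $\nabla$.
\end{proposition}

Proof: Since $(\nabla_ug)(\xi,\xi)=-2g(\xi,B(u,\xi))$, the first statement follows from (\ref{dB}) and (\ref{D}). For the second, let $Q(\zeta;\xi,\eta)$ be symmetric in $\xi,\eta$. The choice $g(B(\zeta,\xi),\eta)=-\frac12Q(\zeta;\xi,\eta)$ gives $\nabla_\zeta g=Q(\zeta;\cdot,\cdot)$. Hence the last term of (\ref{D}) is arbitrary. $\square$

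The equation $s=0$ therefore involves only $H$ and $D$, and it is unchanged when $K$ is multiplied by a nowhere vanishing function.

{\it Special case}: $\nabla g=0$, with any torsion. Here $D=\nabla^g$, and the strain-free flows are the Born-rigid motions of $g$.

\subsection{Representation of the derivatives of a flow by means of its strain velocity}

A {\it strain law} $\Sigma$ assigns smoothly to each unit vector $u$ a symmetric form $\Sigma(u)$ on $u^\perp$. A flow {\it obeys} $\Sigma$ if $s=\Sigma(u)$. Examples are $\Sigma=0$ and the restriction to $u^\perp$ of a given symmetric tensor field.

Choose local co-ordinates $y=(x^1,\dots,x^{n-1},z)$ with $K(\partial_z)\ne0$. Then $H$ is spanned by $X_i=\partial_i+p_iZ$, where $Z=\partial_z$, and $u$ is a smooth function of $(y,p)$. We have $D_{X_i}X_j=(X_ip_j)Z$ plus a function of $(y,p)$. By Proposition \ref{assoc}, the equation $s=\Sigma(u)$ becomes $X_ip_j+X_jp_i=2S_{ij}(y,p)$, with $S$ determined by the space and by $\Sigma$. We write it as
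\begin{equation}
X_ip_j=S_{ij}+w_{ij},\qquad Zp_i=b_i,\qquad w_{ij}=-w_{ji}. \label{first}
\end{equation}
The variables $Y=(p,w,b)$ describe the 1-jets that obey $\Sigma$, so they are equivalent to $(u,\omega,a_\perp)$. Moreover,
\[
[X_i,X_j]=2w_{ij}Z,\qquad [Z,X_i]=b_iZ,
\]
and the flow is twisting exactly when $w\neq0$. An expression will be called {\it known} if it is a smooth function of $(y,Y)$ for $w\ne0$, depending only on the space and on $\Sigma$.

1. Apply $[X_i,X_j]$ to $p_k$ and combine the three cyclic permutations of the result. This gives
\begin{equation}
X_iw_{jk}=w_{ij}b_k-w_{jk}b_i+w_{ki}b_j+X_jS_{ik}-X_kS_{ij}. \label{Xw}
\end{equation}
By (\ref{first}), the last two terms are functions of $(y,p,w)$. Hence $X_i$ takes functions of $(y,p,w)$ to known expressions.

2. Put $r_{ij}=Zw_{ij}$. Applying $[Z,X_i]$ to $p_j$ gives
\begin{equation}
X_ib_j=r_{ij}+ZS_{ij}-b_ib_j, \label{Xb}
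\end{equation}
where $ZS_{ij}$ is known.

3. For constants $\xi^i,\eta^i$ put $X_\xi=\xi^iX_i$, $\mathsf w=w_{ij}\xi^i\eta^j$, and $\mathsf r=r_{ij}\xi^i\eta^j$. Up to functions of $(y,p,w)$, equation (\ref{Xw}) gives
\[
X_\xi\mathsf w=-2\mathsf w\,b_i\xi^i,\qquad X_\eta\mathsf w=-2\mathsf w\,b_i\eta^i.
\]
By (\ref{Xb}), $[X_\xi,X_\eta]\mathsf w=-4\mathsf w\mathsf r$ up to known terms. The same commutator equals $2\mathsf w\mathsf r$. So the polynomial $\mathsf w\mathsf r$ in $\xi,\eta$ has known coefficients. For $w\ne0$, multiplication by $\mathsf w$ is injective. Its matrix $\Lambda$ has the smooth left inverse $(\Lambda^{t}\Lambda)^{-1}\Lambda^{t}$. Therefore $r$ is known, and so is $X_ib_j$.

4. Now $X_i$ preserves known expressions, so
\[
2w_{ij}Zb_k=X_i(X_jb_k)-X_j(X_ib_k)
\]
is known. Contraction with $w_{ij}$ shows that $Zb_k$ is known.

We have obtained a closed system
\begin{equation}
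\partial Y/\partial y^A=\Psi_A(y,Y),\qquad A=1,\dots,n,\qquad w\ne0. \label{closed}
\end{equation}
It contains (\ref{first}), so its solutions are exactly the twisting flows obeying $\Sigma$. With $E_A=\partial/\partial y^A+\Psi_A\cdot\partial/\partial Y$, the result can be stated as follows.

\begin{proposition}\label{rec}
(a) If two twisting flows on $U$ obey the same strain law and have the same $u$, $\omega$, and $a_\perp$ at one point, they coincide on $U$.

(b) Let the space and $\Sigma$ be real analytic, and let $(y_0,Y_0)$ be data with $w\ne0$. A flow with these data obeying $\Sigma$ exists near $y_0$ if and only if all iterated Lie brackets of $E_1,\dots,E_n$ vanish at $(y_0,Y_0)$.
\end{proposition}

Proof: (a) The set on which the two 1-jets agree is closed. It is also open, because (\ref{closed}) is an ordinary differential equation along each co-ordinate ray.

(b) 1. Necessity. The $E_A$, and hence their brackets, are tangent to the graph of a solution. The brackets have no $\partial/\partial y$-components, so they vanish on the graph.

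2. Sufficiency. By Nagano's theorem \cite{Nagano}, a Lie algebra of analytic vector fields has an integral manifold through each point, whose tangent spaces are the values of the algebra. For the algebra generated by the $E_A$, the manifold through $(y_0,Y_0)$ has dimension $n$. It is tangent to the $E_A$, so it is locally the graph of a solution. $\square$

Thus, for a twisting flow, the terms $\omega$ and $a_\perp$ in (\ref{M}) are fixed by the strain law up to finitely many constants. The twist is essential. In Minkowski space the hyperplanes orthogonal to an arbitrary time-like curve define a strain-free flow near that curve.

\begin{definition}
An $N$-parameter family on $U$ consists of pairwise distinct twisting flows $u_t$ on $U$, depending smoothly on the point and on $t$ in a non-empty open subset of $\R^N$.
\end{definition}

An injective smooth map is an immersion somewhere. By Proposition \ref{rec}(a), a family obeying one strain law therefore has
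\begin{equation}
N\le2(n-1)+\tbinom{n-1}2=\tbinom{n+1}2-1. \label{max}
\end{equation}

{\it Special case}: deformation-free flows, $d=0$. By (\ref{dB}), $X_ip_j$ is then a function of $(y,p)$. So is $2w_{ij}b_k=[X_i,X_j]p_k$, and hence so is $b$. A twisting deformation-free flow is thus determined by $u$ at one point, and $N\le n-1$. This bound is attained. Take an orthonormal frame whose first vector field is twisting. Let $\widetilde\nabla$ make it parallel, and put $\nabla_\zeta\xi=\widetilde\nabla_\xi\zeta+[\zeta,\xi]$. All constant unit combinations of the frame have $d=0$, and those close to the first field are twisting on a small open set.

\section{Strain-free flows. Integrability conditions and number of parameters}

\subsection{Explicit form of the integrability conditions}

Let $u$ be strain-free. The symmetric part of $DK$ vanishes on $H$. Hence there is a unique 1-form $\lambda$, the {\it cofactor}, for which
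\[
\mu(\xi,\eta)=(D_\xi K)(\eta)-\lambda(\xi)K(\eta)
\]
is antisymmetric. For $\eta\in H$ we have $\mu(\xi,\eta)=(D_\xi K)(\eta)$. So the values of $K$ and $\mu$ at a point are equivalent to the 1-jet of the flow. Since $\dd K=2\mu+\lambda\wedge K$, the flow is twisting exactly when $\mu|_H\ne0$.

Put $F=\dd\lambda$, and let $R(\xi,\eta)=[D_\xi,D_\eta]-D_{[\xi,\eta]}$. The operator $\widehat D=D-\lambda$ satisfies $\widehat DK=\mu$, and its Ricci identity is
\[
(\widehat D_\zeta\mu)(\xi,\eta)-(\widehat D_\xi\mu)(\zeta,\eta)=-K(R(\zeta,\xi)\eta)-F(\zeta,\xi)K(\eta).
\]
Combining the cyclic permutations with the first Bianchi identity, we find
\begin{equation}
(\widehat D_\zeta\mu)(\xi,\eta)=K(R(\xi,\eta)\zeta)+\tfrac12\big[F(\xi,\eta)K(\zeta)-F(\zeta,\xi)K(\eta)-F(\eta,\zeta)K(\xi)\big]. \label{Dmu}
\end{equation}
For $\zeta=\xi$ or $\zeta=\eta$, the right side is $K(R(\xi,\eta)\zeta)+F(\xi,\eta)K(\zeta)$. Let us introduce the polynomial
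\begin{equation}
q_R(\mu)(\xi,\eta)=\mu(R(\xi,\eta)\xi,\eta)+\mu(\xi,R(\xi,\eta)\eta), \label{q}
\end{equation}
which depends only on $\xi\wedge\eta$. Differentiation of (\ref{Dmu}) shows that the second derivative $(\widehat D^2_{\xi,\eta}\mu-\widehat D^2_{\eta,\xi}\mu)(\xi,\eta)$ equals
\[
q_R(\mu)+K(\Theta)+2F\mu+K(\eta)D_\xi F-K(\xi)D_\eta F.
\]
Here $q_R(\mu)$ and all 2-forms are evaluated on $(\xi,\eta)$, and
\[
\Theta=(D_\xi R)(\xi,\eta)\eta-(D_\eta R)(\xi,\eta)\xi.
\]
By the Ricci identity, the same expression equals $-q_R(\mu)-F\mu$. Therefore, for all $\xi,\eta$,
\begin{equation}
3\mu F+K(\eta)D_\xi F-K(\xi)D_\eta F=-2q_R(\mu)-K(\Theta). \label{key}
\end{equation}
In the metric case, the terms with $DF$ appear in \cite{Kruglikov}. The remaining terms will be essential here.

\subsection{Elimination of the cofactor along an auto-parallel line}

Fix a point $x$, a value $K_x$ of $K$, and $\xi\in H_x$. Follow the auto-parallel line of $D$ with initial vector $\xi$ and affine parameter $\tau$, using a $D$-parallel frame. Multiply $K$ and $\mu$ along the line by $\exp(-\int_0^\tau\lambda(\xi)\,\dd\tau)$, and denote the results by $\alpha$ and again by $\mu$. Put
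\[
\beta=\mu(\xi,\cdot),\qquad\phi=F(\xi,\cdot).
\]
Then $\dot\alpha=\beta$, so $\alpha(\xi)=0$ along the line. From (\ref{Dmu}),
\begin{equation}
\dot\mu=\alpha(R(\cdot,\cdot)\xi)-\tfrac12\phi\wedge\alpha,\qquad\dot\beta=\alpha(R(\xi,\cdot)\xi). \label{ode}
\end{equation}
Equation (\ref{key}) becomes an identity between quadratic forms in $\eta$:
\[
3\beta\phi+\alpha\dot\phi=-2q_R(\mu)(\xi,\cdot)-\alpha(\Theta).
\]
We differentiate it twice and put $\tau=0$. With $\phi_j$ the $j$-th derivative of $\phi$ at $\tau=0$, we obtain
\begin{equation}
\begin{aligned}
3\beta\phi_0+\alpha\phi_1&=-2q_R(\mu)(\xi,\cdot)+\{1\},\\
4\beta\phi_1+\alpha\phi_2&=\{1,\mu,\phi_0\},\\
5\beta\phi_2+\alpha\phi_3&=\{1,\mu,\phi_0,\phi_1,\mu\otimes\phi_0\}.
\end{aligned}\label{sys}
\end{equation}
Braces denote linear combinations of the components of the listed quantities, with coefficients depending only on $D$, $x$, $\xi$, and $\alpha=K_x$. The lists follow from (\ref{ode}), which gives at $\tau=0$
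\[
\dot\beta=\{1\},\quad\ddot\beta=\{1,\mu\},\quad\dot\mu=\{1,\phi_0\},\quad\ddot\mu=\{1,\mu,\phi_1,\mu\otimes\phi_0\}.
\]
Thus (\ref{sys}) is a {\it linear} system for the $4n$ components of $\phi_0,\dots,\phi_3$.

Let $V\subset\Lambda^2T_x^*\otimes\C$ be the Zariski closure of the set of forms $\mu_x$ of all local strain-free flows with the given $K_x$. Its asymptotic cone $V_\infty$ consists of the limits of sequences $\epsilon_k\mu_k$ with $\mu_k\in V$, $\epsilon_k\in\C$, $\epsilon_k\to0$. It is the cone over the part at infinity of the projective closure of $V$, so $\dim V_\infty=\dim V$.

For $\epsilon\ne0$, substitute $\mu=\epsilon^{-1}\mu'$ and $\phi_j=\epsilon^{-j}\phi_j'$ in (\ref{sys}), and multiply the three equations by $\epsilon$, $\epsilon^2$, $\epsilon^3$. The coefficients become polynomials in $(\epsilon,\mu')$, and every term in braces acquires a positive power of $\epsilon$. At $\epsilon=0$, after dropping the primes, the system is
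\begin{equation}
3\beta\phi_0+\alpha\phi_1=-2q_R(\mu)(\xi,\cdot),\qquad4\beta\phi_1+\alpha\phi_2=0,\qquad5\beta\phi_2+\alpha\phi_3=0. \label{lim}
\end{equation}
If $\mu$ belongs to a flow, the rescaled system is solvable. So all minors of order $4n+1$ of its augmented matrix vanish at $(\epsilon,\epsilon\mu)$. Being polynomials, they vanish there for all $\mu\in V$. By continuity they vanish at $(0,\mu)$ for all $\mu\in V_\infty$.

Now let $\mu\in V_\infty$ and suppose that $\alpha\wedge\beta\ne0$. The second equation of (\ref{lim}) forces $\phi_1=c\alpha$ and $\phi_2=-4c\beta$. The third then reads $\alpha\phi_3=20c\beta^2$. Hence $c=0$ and $\phi_1=\phi_2=\phi_3=0$. It follows that the homogeneous system has only the zero solution, so the coefficient matrix has rank $4n$. The vanishing of the minors now implies that (\ref{lim}) is solvable, and therefore
\begin{equation}
3\beta\phi_0=-2q_R(\mu)(\xi,\cdot). \label{div}
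\end{equation}

Suppose that $\mu\in V_\infty$ and $\mu|_{H_x}\ne0$. Then $\alpha\wedge\beta\ne0$ for a dense set of $\xi\in H_x$. For these $\xi$, and all $\eta,\chi$, equation (\ref{div}) gives
\[
q_R(\mu)\big(\xi,\ \mu(\xi,\eta)\chi-\mu(\xi,\chi)\eta\big)=0.
\]
This polynomial identity extends to all $\xi\in H_x\otimes\C$. So $q_R(\mu)$ vanishes on each complex plane on which $\mu$ vanishes, provided that the plane contains a vector $\xi\in H_x\otimes\C$ with $\mu(\xi,\cdot)\ne0$.

The polynomial $\mu(\xi,\eta)$ is a quadratic form of rank at least 4 on $\C^{2n}$, so it is irreducible. The plane spanned by $\xi,\eta$ contains the vector $\xi'=K(\eta)\xi-K(\xi)\eta$ of $H_x\otimes\C$. The condition $\mu(\xi',\cdot)\ne0$ is Zariski open on the quadric $\mu(\xi,\eta)=0$. It holds somewhere: take $\xi\in H_x$ with $\alpha\wedge\beta\ne0$, and $\eta$ with $\alpha(\eta)=1$, $\beta(\eta)=0$. Hence $q_R(\mu)$ vanishes on the whole quadric and is divisible by $\mu(\xi,\eta)$. This conclusion contains neither the cofactor nor $K_x$.

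\subsection{Number of parameters, expressed by means of the curvature}

\begin{definition}
For an algebraic curvature tensor $R$, the cone $C(R)\subset\Lambda^2T^*_x\otimes\C$ consists of $0$ and of all $\mu\ne0$ for which $\mu(\xi,\eta)$ divides the polynomial $q_R(\mu)(\xi,\eta)$.
\end{definition}

\begin{proposition}\label{bound}
If $U$ carries an $N$-parameter family of strain-free flows, then at every $x\in U$
\[
N\le n-1+\max\{\dim C(R_x),\,n-1\}.
\]
\end{proposition}

Proof: Restrict $t$ to an open set on which $t\mapsto u_t(x)$ has constant rank. This rank is at most $n-1$, so a level set has dimension at least $N-n+1$. On a level set $K_x$ is fixed, and $t\mapsto\mu_x$ is injective by Proposition \ref{rec}(a). Hence $\dim V_\infty=\dim V\ge N-n+1$. By Section 3.2, $V_\infty$ lies in the union of $C(R_x)$ and the space of forms with $\mu|_{H_x}=0$. That space has dimension $n-1$. $\square$

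Two properties of $C(R)$ will be used.

1. {\it It depends only on the projective Weyl tensor $W$ of $R$.} The difference $R-W$ has the form $P(\eta,\zeta)\xi-P(\xi,\zeta)\eta+P'(\xi,\eta)\zeta$ with bilinear forms $P,P'$. So $(R-W)(\xi,\eta)$ preserves the span of $\xi,\eta$, and
\[
q_{R-W}(\mu)=[P(\eta,\xi)-P(\xi,\eta)+2P'(\xi,\eta)]\,\mu(\xi,\eta).
\]

2. {\it If $R_0$ is a limit of non-zero multiples of $GL_n(\C)$-transforms of $R$, then $\dim C(R)\le\dim C(R_0)$.} Multiplication by $\mu\ne0$ is injective on quadratic polynomials. So $C(R)$ is defined by the maximal minors of the matrix of this map, augmented by $q_R(\mu)$. These minors are polynomial in $R$ and homogeneous in $\mu$. The fibre dimension of a projective family is upper semicontinuous \cite{Harris}, and $\dim C(R)$ is invariant under $GL_n(\C)$ and scaling. The claim follows.

\section{Special types of spaces}

From now on $W$ is the projective Weyl tensor of $D$.

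\subsection{Projectively flat spaces}

By Weyl's theorem, $W=0$ near $x$ if and only if there are co-ordinates $y^A$, centred at $x$, in which $D_\xi\eta=\partial_\xi\eta+\Upsilon(\xi)\eta+\Upsilon(\eta)\xi$ for some 1-form $\Upsilon$.

\begin{proposition}\label{flat}
Let $W=0$ near $x$. A twisting flow is strain-free near $x$ if and only if, near $x$, the form $K$ is a multiple of
\begin{equation}
(c_B+c_{AB}y^A)\,\dd y^B,\qquad c_B,\ c_{AB}=-c_{BA}\ \text{constant}. \label{complex}
\end{equation}
The bound (\ref{max}) is attained on a neighbourhood of $x$.
\end{proposition}

Proof: The terms with $\Upsilon$ drop out of $(D_\xi K)(\xi)$ for $\xi\in H$, so we may take $D=\partial$.

1. Sufficiency. The form (\ref{complex}) satisfies $(\partial_\xi K)(\xi)=0$.

2. Necessity. Take for $c_B$ and $c_{AB}$ the components of $K_x$ and $\mu_x$. The flow defined by (\ref{complex}) has the same 1-jet at $x$ as the given one. Proposition \ref{rec}(a) applies.

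The $\binom{n+1}2$ constants matter up to a common factor. The conditions that $K$ be non-null and twisting are open, and they hold for generic constants. $\square$

The hyperplanes (\ref{complex}) are those of a classical linear line complex. By Proposition \ref{assoc}, this largest family occurs for every metric $g$, once the non-metricity is suitably chosen.

{\it Special case}: $\nabla g=0$ and constant curvature. The Killing fields realize all values of $(K_x,\mu_x)$, and we recover the Herglotz--Noether theorem \cite{HN,WE,Hu}.

\subsection{Spaces with non-vanishing projective curvature}

\begin{proposition}\label{gap}
If $W$ does not vanish identically on $U$, every $N$-parameter family of strain-free flows on $U$ satisfies
\[
N\le\tfrac12n(n-1)+1.
\]
For every $n\ge3$ and every metric $g$, equality is attained locally for some $\nabla$ with $W\ne0$.
\end{proposition}

Proof: 1. The bound. Choose $x$ with $W_x\ne0$. The complex projective Weyl tensors form an irreducible $GL_n(\C)$-module with highest weight vector
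\[
W_0(\xi,\eta)\zeta=(\pi_1\wedge\pi_2)(\xi,\eta)\,\pi_1(\zeta)\,v.
\]
Here $\pi_1,\pi_2$ are independent covectors annihilating the vector $v\ne0$. In the projectivization of an irreducible module, the orbit of the highest weight line is the only closed orbit \cite{FH}. It therefore lies in the closure of every orbit. By properties 1 and 2, $\dim C(R_x)\le\dim C(W_0)$.

Put $\nu=\mu(v,\cdot)$, so that $\nu(v)=0$. From (\ref{q}),
\[
q_{W_0}(\mu)=(\pi_1\wedge\pi_2)(\xi,\eta)\cdot(\pi_1\wedge\nu)(\xi,\eta).
\]
A non-zero $\mu\in C(W_0)$ is irreducible as a polynomial, so it divides one of the factors. Either $\pi_1\wedge\nu=0$, or $\mu$ is a multiple of one of the two 2-forms. In the latter case $\nu=0$, because $v$ annihilates both. Hence
\[
C(W_0)=\{\mu:\ \mu(v,\cdot)\in\C\pi_1\},\qquad\dim C(W_0)=\tbinom{n-1}2+1\ge n-1.
\]
Proposition \ref{bound} gives $N\le n-1+\binom{n-1}2+1=\binom n2+1$.

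2. Sharpness. In co-ordinates $y_1,\dots,y_n$, let $D$ be Egorov's connection \cite{Egorov}. Its only non-zero components are $\Gamma^1_{23}=\Gamma^1_{32}=y_2$. Its curvature is $W_0$, with $\pi_1=\dd y_2$, $\pi_2=\dd y_3$, $v=\partial_1$. By Proposition \ref{assoc}, it arises from $g$ and a suitable $\nabla$. The auto-parallel lines satisfy $\ddot y_1=-2y_2\dot y_2\dot y_3$ and $\ddot y_j=0$ for $j\ge2$. The following $\binom n2+2$ forms are therefore first integrals, that is, they satisfy $(D_\xi K)(\xi)=0$:
\begin{gather*}
\dd y_j\quad(j\ge2),\qquad y_j\dd y_k-y_k\dd y_j\quad(2\le j<k),\\
\dd y_1+y_2^2\,\dd y_3,\qquad y_2\dd y_1-y_1\dd y_2+\tfrac23y_2^3\,\dd y_3.
\end{gather*}
A constant linear combination is determined by $(K,\mu)$ at the origin, and its value $K$ there is arbitrary. Choose this value non-null and not proportional to $\dd y_2$. One of the available forms $\mu=\dd y_1\wedge\dd y_2$ and $\mu=\dd y_2\wedge\dd y_3$ then has $K\wedge\mu\ne0$. The nearby combinations, up to a constant factor, give a family with $N=\binom n2+1$ near the origin. $\square$

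If $g$ is Lorentzian, the flows in this example can be chosen time-like. Propositions \ref{flat} and \ref{gap} show that more than $\binom n2+1$ parameters force $W=0$. All such flows are then given locally by (\ref{complex}).

\subsection{Lorentzian spaces without non-metricity}

\begin{proposition}\label{lor}
Let $n\ge4$, let $g$ be Lorentzian, and let $\nabla g=0$, with any torsion. If $g$ does not have constant curvature on $U$, every $N$-parameter family of strain-free (Born-rigid) flows on $U$ satisfies
\[
N\le\tfrac12n(n-1).
\]
Equality is attained by time-like flows in the Einstein static universe $\R\times S^{n-1}$.
\end{proposition}

Proof: Here $D=\nabla^g$. Put $\mathcal K(\xi,\eta)=g(R(\xi,\eta)\eta,\xi)$, and write $\mu(\xi,\eta)=g(A\xi,\eta)$ with $A$ skew-adjoint. The symmetries of the Riemann tensor turn (\ref{q}) into
\begin{equation}
q_R(\mu)(\xi,\eta)=\tfrac12\,\frac{\dd}{\dd t}\Big|_{t=0}\mathcal K(e^{tA}\xi,e^{tA}\eta). \label{qK}
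\end{equation}

1. Reduction to a plane wave. If $\mathcal K$ vanishes on all degenerate planes at a point, then the sectional curvature at that point does not depend on the plane \cite{DN}. By Schur's lemma this cannot happen at every point of $U$. So at some $x\in U$ there are null vectors $L,\overline L$ with $g(L,\overline L)=1$ such that
\[
\kappa(\eta,\eta)=\mathcal K(\overline L,\eta)
\]
is a non-zero real quadratic form on the Euclidean space $E=\{L,\overline L\}^\perp$. Extend $\kappa$ by zero on $L$ and $\overline L$, and put $\ell=g(L,\cdot)$.

Pull $R_x$ back by the boost $\overline L\mapsto t\overline L$, $L\mapsto t^{-1}L$, divide by $t^2$, and let $t\to\infty$. Only the components with two arguments $\overline L$ and two arguments in $E$ survive. The limit $R_0$ has
\[
\mathcal K_0(\xi,\eta)=\kappa(\chi,\chi),\qquad\chi=\ell(\xi)\eta-\ell(\eta)\xi.
\]
By property 2, $\dim C(R_x)\le\dim C(R_0)$.

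2. The cone $C(R_0)$. Let $\mu\in C(R_0)$. Write $AL=cL+\gamma$ with $\gamma\in E\otimes\C$, and let $O$ be the $E$-block of $A$. Take
\[
\xi=\overline L+\xi'+\rho L,\qquad\eta=\eta'+\rho'L,\qquad\xi',\eta'\in E\otimes\C,\quad\rho,\rho'\in\C.
\]
Then $\chi=\eta$, and its variation in (\ref{qK}) is $\ell(A\xi)\eta+A\eta-\ell(A\eta)\xi$. Using $\ell(A\zeta)=-c\,\ell(\zeta)-g(\gamma,\zeta)$, we obtain
\begin{align*}
q_{R_0}(\mu)={}&-[c+g(\gamma,\xi')]\,\kappa(\eta',\eta')+\kappa(\eta',O\eta')\\
&+\rho'\kappa(\eta',\gamma)+g(\gamma,\eta')\,\kappa(\eta',\xi'),\\
\mu(\xi,\eta)={}&\mu(\overline L+\xi',\eta')+\rho\,g(\gamma,\eta')-\rho'[c+g(\gamma,\xi')].
\end{align*}
The first expression must vanish whenever the second does.

Suppose that $\gamma\ne0$. For generic $\eta'$, the equation $\mu(\xi,\eta)=0$ can be solved for $\rho$, which does not occur in the first expression. So the first expression vanishes identically. Its terms in $\rho'$ and in $\xi'$ give
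\[
\kappa(\cdot,\gamma)=0,\qquad g(\gamma,\xi')\,\kappa(\eta',\eta')=g(\gamma,\eta')\,\kappa(\eta',\xi').
\]
Choose $\zeta\in E\otimes\C$ with $g(\gamma,\zeta)=1$. Put first $\xi'=\zeta$ and then $\eta'=\zeta$ in the second relation. This gives $\kappa=\kappa(\zeta,\zeta)\,g(\gamma,\cdot)^2$. Since $\kappa\ne0$, the first relation yields $g(\gamma,\gamma)=0$. But $\kappa$ is real, so $\gamma$ is a complex multiple of a real vector in the Euclidean space $E$. This is a contradiction.

Hence $\gamma=0$, which imposes $n-2$ linear conditions on $\mu$. If $c\ne0$, the equation $\mu(\xi,\eta)=0$ can be solved for $\rho'$, which no longer occurs in the first expression. Therefore
\[
c\,\kappa(\eta_0,\eta_0)=\kappa(\eta_0,O\eta_0)
\]
for a fixed $\eta_0\in E$ with $\kappa(\eta_0,\eta_0)\ne0$. So either $c=0$, or $c$ is a fixed linear function of $O$. Thus $C(R_0)$ lies in two linear subspaces of dimension $\binom n2-(n-1)=\binom{n-1}2$. For $n\ge4$ this number is at least $n-1$, and Proposition \ref{bound} gives $N\le\binom n2$.

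3. Sharpness. On $\R\times S^{n-1}$ with time co-ordinate $t$, take the Killing fields $\partial_t+\zeta$, where $\zeta\in\mathfrak{so}(n)$ is small. They are time-like and pairwise non-proportional, and their normalizations are strain-free. They are twisting wherever $\dd[g(\zeta,\cdot)]\ne0$. On a small open set this gives a family with $N=\binom n2$. $\square$

{\it Special case}: $n=4$. A space-time has locally a nine-parameter family of rotating Born-rigid motions if its curvature is constant. Otherwise it has no family with more than six parameters. The signature matters: the eight Killing fields of the Fubini--Study metric on $\C P^2$ give seven parameters.

{\it Special case}: rigid flows in the sense of \cite{Manoff}. These are the isochoric and shear-free flows defined there. For $e=\pm1$ they satisfy $\Lie_ug=0$ on $H$, whatever $\nabla$ is, so they are Born-rigid for $g$. The bounds of Propositions \ref{gap} and \ref{lor}, applied to $\nabla^g$, therefore hold for them as well.

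{\it Remark.} The flows counted here need not be Killing flows. Take
\[
g=-(\dd t-f(t)\,x\,\dd y)^2+\dd x^2+\dd y^2+\dd z^2,\qquad f\ne0,\quad f'\ne0.
\]
The flow $u=\partial_t$ is Born-rigid and twisting. Its acceleration form $f'x\,\dd y$ is not closed, so no multiple of $u$ is a Killing field.

\section{Conclusion}

The decomposition of the relative velocity has been inverted for twisting flows in all spaces with affine connections and metrics. Shear and expansion determine such a flow up to $n(n+1)/2-1$ constants. For flows without shear and expansion, this number is reached exactly when the associated connection $D$ is projectively flat, and the flows are then given by linear complexes. The next possible number has been found in general and in the Lorentzian metric case with $n\ge4$. Flows whose twist has zeros, and shear-free flows with an unprescribed expansion, are not covered by these results.

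\end{document}
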